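\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\EE}{\mathcal E}
\newcommand{\cS}{\mathcal S}
\newcommand{\e}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Fav}{\operatorname{Fav}}
\newcommand{\Top}{\operatorname{Top}}
\newcommand{\Stop}{\operatorname{Stop}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Analytic capacity and nowhere dense sets of directions]
{Analytic capacity and projections:\\ nowhere dense sets of directions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
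We bound the analytic capacity of a compact set from below in terms of the $L^2$ norms of the projections of an arbitrary measure on it. Chang and Tolsa obtained such a bound when the directions fill an arc. We allow any closed set of directions of positive measure whose gaps $I$ satisfy $\sum|I|\log\log(16/|I|)<\infty$. This is much weaker than the Beurling--Carleson condition. The quantitative form of the open half of Vitushkin's conjecture predicts that no condition on the gaps is needed.
\end{abstract}

\maketitle

\section{Introduction}

We study how much information about the projections of a measure is needed to conclude that its support has positive analytic capacity. We show that square integrability of the projections is enough even on a very irregular set of directions. The measure itself is arbitrary.

The question comes from Vitushkin's conjecture that analytic capacity $\gamma$ and Favard length vanish on the same compact sets. One implication is false \cite{Ma}, \cite{JM}. Whether $\Fav(E)>0$ implies $\gamma(E)>0$ is still unknown \cite{T3}, \cite{CDD}. Chang and Tolsa \cite{CT} proved that $\gamma(E)>0$ if $E$ carries a measure whose projections are square integrable over an \emph{arc} of directions. They also pointed out that positive Favard length need not provide any such arc. We replace the arc by a set of positive measure whose gaps satisfy an iterated logarithmic condition. We have not been able to remove that condition, and we do not prove the conjecture.

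The difficulty is that the proof in \cite{CT} rests on the geometry of open cones, and a nowhere dense set of directions contains none. Instead, we join the Cauchy transform to the Hilbert transforms of the projections by a holomorphic family of operators. The norms of these operators may grow like a power near the boundary. We prove that suitable martingale differences nevertheless grow only logarithmically in the mean.

\section{Definitions and notation}

Measures are nonnegative, finite and compactly supported in $\C$ unless we say otherwise. We write $\|\mu\|=\mu(\C)$, and $B(z,r)$ is the closed disc. Put
$$
\theta_\mu(z,r)=\frac{\mu(B(z,r))}{r},\qquad
\Delta_\mu(z;r,R)=\int_{r<|z-w|\le R}\frac{d\mu(w)}{|z-w|}.
$$
Let $\Sigma$ be the class of nonzero measures $\sigma$ with $C^\infty$ density and $\theta_\sigma\le1$.

The {\it analytic capacity} $\gamma(E)$ of a compact set $E$ is the supremum of $|f'(\infty)|$ over all $f$ holomorphic outside $E$ with $|f|\le1$. The {\it curvature} of $\mu$ is
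$$
c^2(\mu)=\iiint R(x,y,z)^{-2}\,d\mu(x)\,d\mu(y)\,d\mu(z),
$$
where $R(x,y,z)$ is the radius of the circle through the three points.

We label the direction of the line $e^{i\varphi}\R$, $0\le\varphi<\pi$, by the point $\zeta=e^{2i\varphi}$ of the unit circle $\T$. Lebesgue measure on $\T$ is normalized and denoted by $d\zeta$ or $|\cdot|$. The projection along this direction is $\pi_\zeta z=\operatorname{Im}(e^{-i\varphi}z)$. The {\it Favard length} $\Fav(E)$ is the mean length of $\pi_\zeta E$. We identify the image measure $\pi_\zeta\mu$ with its density, and set
$$
\EE_G(\mu)=\int_G\|\pi_\zeta\mu\|_{L^2(\R)}^2\,d\zeta,\qquad G\subset\T.
$$
The norm is $+\infty$ if there is no density. The {\it gaps} of a closed set $G$ are the components $I$ of $\T\setminus G$, and
$$
\Lambda(G)=\sum_I|I|\log\log\frac{16}{|I|}.
$$

For $\lambda$ in the unit disc $\D$ and a measure $\eta$ with bounded density, let
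$$
K(z,\lambda)=\frac1{z-\lambda\bar z},\qquad
T_r\eta(z,\lambda)=\int_{|z-w|>r}K(z-w,\lambda)\,d\eta(w),\qquad T=T_0.
$$
Thus $T\eta(z,0)$ is the Cauchy transform of $\eta$. When $\lambda$ is omitted, $K(z)$ and $T_r\eta(z)$ stand for holomorphic functions on $\D$.

We fix a parameter $\rho\in(0,\frac1{10}]$. For $\tau=e^{2i\varphi}$, a {\it $\tau$-graph} is a curve
\begin{equation}\label{graph}
g(s)=z_0+e^{i\varphi}(s+ia(s)),\quad s\in\R,
\end{equation}
where $a$ is a real function with Lipschitz constant at most $\rho/4$. The letters $c,C$ denote positive constants that may change from line to line. They depend only on $\rho$ unless we indicate otherwise.

\section{The functional $[h]_\tau$}

Let $dA$ be area measure. Consider the finite measure
$$
dm(\lambda)=\frac{dA(\lambda)}{(1-|\lambda|)\log^5\frac{e}{1-|\lambda|}}
$$
on $\D$. For $h$ holomorphic in $\D$ and $\tau\in\T$, define
$$
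\|h\|_m=\int_\D|h|\,dm,\qquad
[h]_\tau=\int_{|\lambda-\tau|>\rho}|h(\lambda)|^{1/2}\,dm(\lambda).
$$
We shall often use the inequalities
$$
[h_1+h_2]_\tau\le[h_1]_\tau+[h_2]_\tau,\qquad [h]_\tau\le C\|h\|_m^{1/2}.
$$

The measure $m$ is small enough near $\T$ for $K$ to be a Dini continuous kernel with values in $L^1(m)$.

\begin{lemma}\label{kernel}
We have $\|K(z)\|_m\le C/|z|$. If $|x-z|\le r/2$, then
$$
\big\|T(\eta|_{\C\setminus B(z,r)})(x)-T_r\eta(z)\big\|_m
\le C\sum_{j\ge1}j^{-3}\,\theta_\eta(z,2^jr).
$$
\end{lemma}

\begin{proof}
Put $u=\log\frac e{1-|\lambda|}$, so that $dm\le u^{-5}\,du\,d(\arg\lambda)$. On the circle where $u$ is constant, the means of $|K(v)|$ and $|K(v)|^2$ are at most $Cu/|v|$ and $Ce^u/|v|^2$. This gives the first claim.

Suppose that $|v-v'|\le2^{-j}|v|$, $j\ge1$. Since
$$
|K(v)-K(v')|\le2|v-v'|\,|K(v)|\,|K(v')|,
$$
we get
$$
\|K(v)-K(v')\|_m\le\frac C{|v|}\int_1^\infty\min(u,2^{-j}e^u)\,\frac{du}{u^5}\le\frac{C}{j^3|v|}.
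$$
Apply this with $v=z-w$ and $v'=x-w$ on each annulus $2^{j-1}r<|z-w|\le2^jr$.
\end{proof}

On the other hand, $m$ is large enough for the following version of the two constants theorem. Only here is the condition on the gaps used.

\begin{lemma}\label{two}
Let $G\subset\T$ be closed, $|G|\ge10\rho$, $\Lambda(G)\le L$, and let $\e>0$. For every $\tau\in\T$ and every $h$ holomorphic in $\D$ and continuous in $\overline\D$,
$$
|h(0)|^{1/2}\le\e[h]_\tau+C(\e,\rho,L)\int_G|h(\zeta)|^{1/2}\,d\zeta.
$$
\end{lemma}

\begin{proof}
We may assume that $[h]_\tau=1$. The arc $\{\zeta\in\T:|\zeta-\tau|<10\rho\}$ has measure at most $5\rho$. Removing it from $G$, we obtain a closed set $G'$ with $|G'|\ge5\rho$. Set
$$
\psi(\zeta)=\tfrac14\dist(\zeta,G'),\qquad
\Omega=\{r\zeta:\ \zeta\in\T,\ 0\le r<1-\psi(\zeta)\}.
$$
The domain $\Omega$ is chord-arc with an absolute constant and contains $\{|\lambda|<\frac12\}$. Also, $\partial\Omega\cap\T=G'$. Let $\omega$ be its harmonic measure at $0$. Then $d\omega\le d\zeta$ on $G'$. By Lavrentiev's theorem, $\omega$ and arc length on $\partial\Omega$ are $A_\infty$-equivalent \cite[Chapter~VII]{GM}. Hence
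$$
w:=\omega(G')\ge\alpha=\alpha(\rho)>0.
$$
For $\lambda\in\partial\Omega$ we have $\dist(\lambda,G')\le5(1-|\lambda|)\le5|\lambda-\tau|$, and therefore
\begin{equation}\label{away}
6|\lambda-\tau|\ge\dist(\tau,G')\ge10\rho.
\end{equation}

For $j\ge1$, take a maximal $2^{-j-4}$-separated set of points $\lambda_{j,k}$, $1\le k\le n_j$, in
$$
\{\lambda\in\partial\Omega:\ 2^{-j-1}<1-|\lambda|\le2^{-j}\}.
$$
The discs $D_{j,k}=B(\lambda_{j,k},2^{-j-4})$ cover $\partial\Omega\setminus G'$. Comparison with the Green function of $\D$ with pole at $\lambda_{j,k}$ gives $\omega(D_{j,k})\le C2^{-j}$. The doubled discs have bounded overlap, and by \eqref{away} they lie in $\{|\lambda-\tau|>\rho\}$. Let $M_{j,k}=\max_{D_{j,k}}|h|^{1/2}$. Since $|h|^{1/2}$ is subharmonic,
$$
\sum_k2^{-j}M_{j,k}\le C2^j\sum_k\int_{2D_{j,k}}|h|^{1/2}\,dA\le Cj^5.
$$
The inequality $\log^+M\le\log(1+j^7)+j^{-7}M$ now yields
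$$
\int_{\partial\Omega\setminus G'}\log^+|h|^{1/2}\,d\omega\le C+C\sum_jn_j2^{-j}\log(1+j^7).
$$
As $\psi$ is Lipschitz, $n_j2^{-j}\le C|\{2^{-j-2}\le\psi\le2^{-j+1}\}|$. So the last sum does not exceed
$$
C\int_{\T\setminus G'}\log\log\frac{16}{\psi(\zeta)}\,d\zeta\le C(1+L).
$$
Indeed, on a gap $I$ of $G$, and on the removed arc, $4\psi$ is at least the distance to the endpoints. The integral over such an arc $I$ is thus at most $C|I|\log\log(16/|I|)$.

Put $x=\int_G|h|^{1/2}d\zeta$. By subharmonicity and Jensen's inequality,
$$
\log|h(0)|^{1/2}\le\int_{G'}\log|h|^{1/2}\,d\omega+C(1+L)\le w\log\frac xw+C(1+L).
$$
Thus $|h(0)|^{1/2}\le C(L)x^w\le C(L)(x^\alpha+x)\le\e+C(\e,\rho,L)x$.
\end{proof}

\section{Main results}

\begin{theorem}\label{main}
Let $G\subset\T$ be a closed set with $|G|\ge\delta>0$ and $\Lambda(G)\le L<\infty$. There is $c=c(\delta,L)>0$ such that the following holds for every compact set $E$ and every nonzero measure $\mu$ on $E$ with $\EE_G(\mu)<\infty$.

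{\rm I)} There is a measure $\sigma\le\dfrac{\|\mu\|}{\EE_G(\mu)}\,\mu$ such that
$$
\theta_\sigma\le1,\qquad c^2(\sigma)\le\|\sigma\|,\qquad
\|\sigma\|\ge c\,\frac{\|\mu\|^2}{\EE_G(\mu)}.
$$

{\rm II)} The analytic capacity of $E$ satisfies
\begin{equation}\label{cap}
\gamma(E)\ge c\,\frac{\|\mu\|^2}{\int_G\|\pi_\zeta\mu\|_2^2\,d\zeta}.
\end{equation}
\end{theorem}

Only the lengths of the gaps matter, not their positions.

\begin{example}
For each $j\ge j_0$, delete from $\T$ any $\lfloor2^j/(j\log^pj)\rfloor$ open arcs of measure $2^{-j}$. If $p>1$ and $j_0$ is large, the remaining set $G$ has measure at least $1/2$. If $p>2$, then \eqref{cap} holds, with a constant independent of the choice of the arcs.
\end{example}

Here is a version for measurable sets. Put
$$
\omega_G(t)=\sup_{|s|\le t}|G\,\triangle\,e^{2\pi is}G|.
$$
This quantity tends to $0$ as $t\to0$ for every measurable $G$.

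\begin{corollary}\label{meas}
Let $G$ be measurable, $|G|>0$, and $\sum_{n\ge1}\omega_G(2^{-n})/n<\infty$. Then \eqref{cap} holds with $c=c(G)>0$. In particular, it suffices that $\omega_G(t)=O\big((\log\log\frac1t)^{-1-\e}\big)$ for some $\e>0$.
\end{corollary}

Let us compare these statements with earlier work. For an arc $G$, inequality \eqref{cap} is Theorem~1.1 of Chang and Tolsa \cite{CT}, which builds on ideas of Martikainen and Orponen \cite{MO}. Chang and Tolsa ask whether $\gamma(E)\ge c\Fav(E)$. The Cauchy--Schwarz inequality gives
$$
\Fav(E)\ge|G|^2\|\mu\|^2/\EE_G(\mu),
$$
so a positive answer would imply \eqref{cap} for every $G$ of positive measure. D\k{a}browski \cite{D1} treats arbitrary measurable $G$ when $\mu$ is length on an Ahlfors regular set and its projections are bounded. In \cite{D2} he treats Ahlfors regular sets of large Favard length. D\k{a}browski and Villa \cite{DV} need no regularity, but they require an arc of large projections at every location and scale. Theorem~\ref{main} requires neither an arc nor any regularity of $\mu$.

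It is instructive to compare the condition $\Lambda(G)<\infty$ with the Beurling--Carleson condition $\sum|I|\log(1/|I|)<\infty$. Suppose that all we know about a holomorphic function is that it grows at most like a power of $(1-|\lambda|)^{-1}$. By the work of Khrushchev \cite{Kh}, its smallness on $G$ forces smallness at $0$ only if $G$ has a Beurling--Carleson subset of positive measure. To go further we need slower growth. The next theorem provides it, at the price of omitting one short arc of directions for each martingale difference.

\begin{theorem}\label{key}
Let $\sigma\in\Sigma$. There are successively finer countable partitions $\cS_n$, $n\ge0$, of $\supp\sigma$, up to null sets, and points $\tau_S\in\T$, $S\in\cS_n$, with the following properties. The partition $\cS_0$ is trivial, and the diameters of the sets in $\cS_n$ tend to $0$ uniformly. If $S_n(z)$ is the set in $\cS_n$ containing $z$, and
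$$
U_S=\frac1{\sigma(S)}\int_ST\sigma(x)\,d\sigma(x),\qquad
h_n(z)=U_{S_{n+1}(z)}-U_{S_n(z)},
$$
then
\begin{equation}\label{keyest}
\int\sum_{n\ge0}[h_n(z)]_{\tau_{S_n(z)}}^4\,d\sigma(z)\le C(\rho)\big(\|\sigma\|+c^2(\sigma)\big).
\end{equation}
\end{theorem}

The use of a complex parameter in the Cauchy integral goes back to Calder\'on \cite{Ca}. The splitting of a singular integral along a corona decomposition comes from David and Semmes \cite{DS} and, for non-doubling measures, from Tolsa \cite{T2} and Girela-Sarri\'on \cite{Gi}. We use the decomposition of Azzam and Tolsa \cite{AT}, which is stated in Section~6. We also need the following known facts.

\begin{theorem}\label{known}
{\rm a) \cite{Me}} If $\sigma$ has bounded density, then
$$
\int|T\sigma(z,0)|^2\,d\sigma(z)=\tfrac16c^2(\sigma).
$$
If $\sigma$ is any measure on $E$ with $\theta_\sigma\le1$ and $c^2(\sigma)\le\|\sigma\|$, then $\gamma(E)\ge c\|\sigma\|$ with an absolute constant $c$.

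{\rm b) \cite{T1}, \cite{NTV1}, \cite{NTV2}} If $\theta_\sigma\le1$ and $c^2(\sigma|_Q)\le\sigma(Q)$ for all squares $Q$, then the truncated Cauchy operators are bounded on $L^4(\sigma)$ by an absolute constant.

{\rm c) \cite{Da}, \cite{NTV2}} If $g:\R\to\C$ is bi-Lipschitz, then for every measure $\nu$ in the plane and every $y>0$,
$$
\bigg|\bigg\{s\in\R:\ \sup_{r>0}\bigg|\int_{|g(s)-w|>r}\frac{d\nu(w)}{g(s)-w}\bigg|>y\bigg\}\bigg|\le\frac{C\|\nu\|}y,
$$
where $C$ depends only on the bi-Lipschitz constant.
\end{theorem}

Section~5 contains an estimate of $T_r\eta$ near a $\tau$-graph. The partitions $\cS_n$ are constructed in Section~6. We prove Theorem~\ref{key} in Section~7, Theorem~\ref{main} in Section~8, and Corollary~\ref{meas} in Section~9.

\section{Truncated integrals near a Lipschitz graph}

\begin{lemma}\label{near}
Let $\Gamma$ be a $\tau$-graph, let $\eta$ have bounded density, and let $t>0$. There is a Borel function $F\ge0$ with
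$$
\int F^4\,d\eta\le Ct^2\|\eta\|
$$
such that $[T_r\eta(z)]_\tau\le F(z)$ for every pair $(z,r)$, $r>0$, satisfying
\begin{equation}\label{adm}
\dist(z,\Gamma)\le r,\qquad\theta_\eta(z,R)\le t\ \text{ for all }R\ge r.
\end{equation}
\end{lemma}

\begin{proof}
Let $g$ be the parametrization \eqref{graph}. Every chord $v$ of $\Gamma$ satisfies $|v/\bar v-\tau|\le\rho/2$. So if $\lambda\in\D$ and $|\lambda-\tau|>\rho$, then
$$
\tfrac\rho2|v|\le|v-\lambda\bar v|\le2|v|.
$$
Thus the curves $g-\lambda\bar g$ are uniformly bi-Lipschitz. Let $\nu$ have bounded density. Apply Theorem~\ref{known}c) to such a curve and to the image of $\nu$ under $w\mapsto w-\lambda\bar w$. Kolmogorov's inequality and integration in $\lambda$ give
\begin{equation}\label{kol}
\int_X[T\nu(g(s))]_\tau\,ds\le C(\|\nu\|\,|X|)^{1/2}
\quad\text{for measurable }X\subset\R.
\end{equation}
The rest is an iteration of John--Nirenberg type; compare \cite{St}.

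Call a dyadic interval $I\subset\R$ {\it good} if there is a point $z$ such that $\dist(z,g(I))\le|I|$ and $\theta_\eta(z,R)\le t$ for all $R\ge|I|$. Ancestors of good intervals are good. Let $z_I$ be the image under $g$ of the center of $I$, and put
$$
B_I=B(z_I,4|I|),\qquad u_I=T(\eta|_{\C\setminus B_I}),\qquad f_I=[u_I(z_I)]_\tau.
$$
If $I$ is good, then $\theta_\eta(z_I,R)\le3t$ for $R\ge|I|$. By Lemma~\ref{kernel},
\begin{equation}\label{osc}
\eta(B_I)\le12t|I|,\qquad
\|u_I(x)-u_I(z_I)\|_m\le Ct\ \text{ if }|x-z_I|\le2|I|.
\end{equation}
We also allow $I=\R$, with $B_I=\C$, $u_I=0$ and $f_I=0$.

Let $J\subset I$ be good. Evaluate the identity
$$
u_J=u_I+T(\eta|_{B_I})-T(\eta|_{B_J})
$$
at $g(s)$, apply $[\cdot]_\tau$, and average over $s\in J$. By \eqref{kol} and \eqref{osc},
\begin{equation}\label{step}
f_J\le f_I+C\sqrt t+\frac1{|J|}\int_J[T(\eta|_{B_I})(g(s))]_\tau\,ds.
\end{equation}
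Let $b=C'\sqrt t$ with a sufficiently large constant $C'$. We claim that:

1) if $J$ is a good child of $I$, then $f_J\le f_I+b$;

2) disjoint good intervals $J\subset I$ with $f_J>f_I+b$ have total length at most $|I|/2$ if $I$ is dyadic, and at most $\|\eta\|/t$ if $I=\R$.

The first claim follows at once from \eqref{kol}--\eqref{step}. For the second, let $X$ be the union of finitely many of these intervals. Then \eqref{step} and \eqref{kol} give $\frac b2|X|\le C(\eta(B_I)|X|)^{1/2}$. Hence $|X|\le C\eta(B_I)/b^2$, as required.

Note that $f_I\le C(\|\eta\|/|I|)^{1/2}$, which is small for long intervals. So for $j\ge1$, every good interval with $f_I>2jb$ lies in a maximal one. Let $\mathcal F_j$ be the family of these maximal intervals. By 1), $f_I\le(2j+1)b$ for $I\in\mathcal F_j$. By 2) and induction,
$$
\sum_{I\in\mathcal F_j}|I|\le2^{1-j}\|\eta\|/t.
$$
Therefore the set $W_j=\bigcup_{I\in\mathcal F_j}B_I$ satisfies $\eta(W_j)\le C2^{-j}\|\eta\|$. Let $j(z)$ be the supremum of all $j$ with $z\in W_j$, and $j(z)=0$ if there are none. Then $\int j(z)^4d\eta(z)\le C\|\eta\|$.

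Suppose that \eqref{adm} holds. Choose a dyadic $J$ with $r\le|J|<2r$ and $\dist(z,g(J))\le r$. It is good, and $z\in B_I$ for every dyadic $I\supset J$. Hence $f_J\le2(j(z)+1)b$. Moreover, $B(z,r)\subset B_J$, so Lemma~\ref{kernel} and \eqref{osc} give
$$
\|T_r\eta(z)-u_J(z_J)\|_m\le C\eta(B_J)/r+Ct\le Ct.
$$
Thus we may take $F(z)=C\sqrt t\,(1+j(z))$.
\end{proof}

\section{Construction of the partitions}

Fix $\sigma\in\Sigma$ and write $\theta=\theta_\sigma$, $\Delta=\Delta_\sigma$.

We first recall the lattice of David and Mattila \cite[Theorem~3.2 and Lemma~5.31]{DM}; see also \cite[Section~3]{Gi}. After a change of the unit of length, there are nested partitions $\mathcal D_k$, $k\ge0$, of $\supp\sigma$ into {\it cells}, with $\mathcal D_0=\{R_0\}$. A cell is always considered together with its generation. For $Q\in\mathcal D_k$ we put $\ell(Q)=A^{-k}$, where $A\ge2$ is an absolute constant. Certain cells are called {\it doubling}. Each cell has an associated disc $B_Q$, denoted by $100B(Q)$ in the cited papers, and the following holds with absolute constants.

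\smallskip
(D1) $Q\cup B(z,\ell(Q))\subset B_Q\subset B(z,A\ell(Q))$ for all $z\in Q$.

(D2) If $Q$ is doubling, then $\sigma(B_Q)\le C\sigma(Q)$, and for $0<\e\le1$,
\begin{equation}\label{thin}
\sigma\{z\in Q:\ \dist(z,\supp\sigma\setminus Q)\le\e\ell(Q)\}\le C\e^{1/2}\sigma(Q).
\end{equation}

(D3) If $P\subset Q$ and no cell strictly between them is doubling, then
$$
\sigma(B_P)\le C(\ell(P)/\ell(Q))^{2}\sigma(B_Q).
$$

Next we state the corona decomposition of Azzam and Tolsa \cite{AT}, following \cite[Section~4]{Gi}. There is a family $\Top$ of doubling cells containing $R_0$. For each $R\in\Top$ there is a curve $\Gamma^R=g_R(\R)$, where $g_R$ is bi-Lipschitz with an absolute constant $L_0$. Let $\Stop(R)$ be the family of maximal cells of $\Top$ strictly contained in $R$, and let $t_R=\sigma(R)/\ell(R)$. Then:

\smallskip
(T1) Almost every point of $R$ lies on $\Gamma^R$ or in a cell of $\Stop(R)$.

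(T2) If $z\in P\in\Stop(R)$, then $\theta(z,r)\le Ct_R$ for $\ell(P)\le r\le\ell(R)$.

(T3) For $P\in\Stop(R)$ there is $d_P\in[\ell(P),\ell(R)]$ such that, for all $z\in P$,
$$
\dist(z,\Gamma^R)\le C_1d_P,\qquad\Delta(z;\ell(P),d_P)\le Ct_R.
$$

(T4) $\sum_{R\in\Top}t_R^2\sigma(R)\le C(\|\sigma\|+c^2(\sigma))$.
\smallskip

We have rewritten properties (3) and (2) of the lemma in \cite{Gi} as (T2) and (T3), using discs centered at $z$. The number $d_P$ is $\ell(\widetilde P)$ for the ancestor $\widetilde P$ of $P$ appearing there. The packing estimate is stated there in terms of $\beta$-numbers, and \cite[Theorem~1.4]{AT} turns it into (T4). Since $\sigma$ does not charge curves, $\Stop(R)$ covers almost all of $R$.

We refine this decomposition so as to replace the curves by graphs of small slope.

\begin{lemma}\label{part}
There are nested partitions $\cS_n$, $n\ge0$, of almost all of $R_0$ into doubling cells, with $\cS_0=\{R_0\}$. Each $S\in\cS_n$ comes with a number $t_S>0$, a point $\tau_S\in\T$ and a $\tau_S$-graph $\Gamma_S$. For almost every $z$, writing $S_n=S_n(z)$, $\ell_n=\ell(S_n)$ and $t_n=t_{S_n}$, we have:

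{\rm 1)} $\ell_{n+1}\le\ell_n/2$ and $\sigma(B_{S_n})\le Ct_n\ell_n$;

{\rm 2)} $\theta(z,r)\le Ct_n$ for $\ell_{n+1}\le r\le\ell_n$, and $\theta(z,r)\le t_0$ for $r\ge\ell_0$;

{\rm 3)} there is $d\in[\ell_{n+1},\ell_n]$ such that $\Delta(z;\ell_{n+1},d)\le Ct_n$, and either $d=\ell_n$ or $\dist(z,\Gamma_{S_n})\le Cd$.

\noindent Moreover,
\begin{equation}\label{pack}
\int\sum_{n\ge0}t_n^2\,d\sigma\le C(\|\sigma\|+c^2(\sigma)).
\end{equation}
\end{lemma}

\begin{proof}
Fix $R\in\Top$ and write $g=g_R$, $t=t_R$.

{\bf Step 1: graphs approximating the curve.} Take an interval $I_0$, $2\ell(R)\le|I_0|\le C\ell(R)$, which contains every $s$ with $\dist(g(s),R)\le C_1\ell(R)$. For a dyadic subinterval $J$ of $I_0$, let $v_J$ be the mean of $g'$ over $J$. Then $L_0^{-1}\le|v_J|\le L_0$. Put $\kappa=\rho/(8L_0)$.

We divide the dyadic subintervals of $I_0$ into trees. The first root is $I_0$. Let $J$ belong to the tree with root $I$. If both children $J'$ of $J$ satisfy $|v_{J'}-v_I|\le\kappa$, add both to this tree. Otherwise call $J$ a leaf and make both children new roots. The new roots $I'$ produced by the tree of $I$ are disjoint, so
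$$
\frac{\kappa^2}2\sum_{I'}|I'|\le\sum_{I'}|v_{I'}-v_I|^2|I'|
\le\int_I|g'-v_I|^2-\sum_{I'}\int_{I'}|g'-v_{I'}|^2.
$$
Summing over all roots, we obtain
\begin{equation}\label{roots}
\sum_{I\text{ a root}}|I|\le C\ell(R).
\end{equation}
For a root $I$, replace $g$ on each leaf of its tree by the affine function with the same endpoint values. Extend the result from $I$ to $\R$ with constant velocity $v_I$. The new map is Lipschitz, and its derivative differs from $v_I$ by at most $\kappa\le\rho|v_I|/8$ almost everywhere. So its image $\Gamma(I)$ is a $\tau$-graph with $\tau=v_I/\bar v_I$. It contains the images under $g$ of the endpoints of all intervals in the tree.

Call a cell $Q\subset R$ {\it close} if $\dist(Q,\Gamma^R)\le C_1\ell(Q)$. For such $Q$, choose a dyadic $J\subset I_0$ with $\ell(Q)\le|J|<2\ell(Q)$ and $\dist(Q,g(J))\le C_1\ell(Q)$. Let $I(Q)$ be the root of the tree containing $J$. Then, with an absolute constant $C_2$,
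\begin{equation}\label{close}
\dist(Q,\Gamma(I(Q)))\le C_2\ell(Q).
\end{equation}
Also, $\ell(Q)\le|I(Q)|$, and $Q$ lies within distance $C|I(Q)|$ of $g(I(Q))$.

{\bf Step 2: the cells.} We define a family $\cS(R)$ of doubling cells, beginning with $R$, and the {\it successors} of each of them. Let $S\in\cS(R)$ and put $t_S=t$.

If $S$ is not close, let $\Gamma_S$ be any line. The successors of $S$ are the cells of $\Stop(R)$ contained in $S$.

If $S$ is close, let $\Gamma_S=\Gamma(I(S))$. Call a cell $Q\subset S$ {\it far} if $\dist(Q,\Gamma_S)>C_2\ell(Q)$. Subcells of far cells are far, and $S$ is not far. The successors of $S$ are the maximal elements of the family formed by the far doubling cells and the cells of $\Stop(R)$ contained in $S$.

In both cases the successors cover almost all of $S$. Those that do not belong to $\Stop(R)$ are added to $\cS(R)$, and we continue. No cell of $\cS(R)$ is contained in a cell of $\Stop(R)$.

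Having done this for all $R\in\Top$, let $\cS_{n+1}$ consist of the successors of the cells of $\cS_n$. Properties 1) and 2) follow from (D1), (D2) and (T2).

{\bf Step 3: property 3).} Let $P$ be a successor of $S\in\cS(R)$, and let $z\in P$ lie in a cell of $\Stop(R)$.

Suppose that $S$ is not close. Then $P\in\Stop(R)$, and the first inequality in (T3) forces $d_P>\ell(S)$. By the second one we may take $d=\ell(S)$.

Suppose that $S$ is close. If $P$ is not far, take $d=\ell(P)$. Otherwise let $Q$ be the maximal far cell containing $P$, and take $d=\ell(Q)$. The parent of $Q$ is not far, so $\dist(z,\Gamma_S)\le Cd$. By the maximality of $P$, no cell strictly between $P$ and $Q$ is doubling. Hence (D1), (D3) and (T2) give
$$
\Delta(z;\ell(P),d)\le C\sum_{P\subset Q'\subset Q}\frac{\sigma(B_{Q'})}{\ell(Q')}
\le C\,\frac{\sigma(B_Q)}{\ell(Q)}\le Ct.
$$

{\bf Step 4: packing.} The cells of $\cS(R)$ that are not close are disjoint. Let $S,S'\in\cS(R)$ be close, with $S'$ strictly contained in $S$. Then $S'$ is far with respect to $S$, so $I(S')\ne I(S)$ by \eqref{close}.

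Consequently, for a fixed root $I$, the cells $S\in\cS(R)$ with $I(S)=I$ are disjoint. If there are any, choose a point $z$ of a cell $P\in\Stop(R)$ contained in one of them. All of them lie in $R\cap B(z,C|I|)$, and $\ell(P)\le|I|$. By (T2) and the equality $\sigma(R)=t\ell(R)$, their total measure is at most $Ct|I|$. Now \eqref{roots} gives
$$
\sum_{S\in\cS(R)}\sigma(S)\le\sigma(R)+Ct\ell(R)\le C\sigma(R).
$$
Together with (T4), this proves \eqref{pack}.
\end{proof}

\section{Proof of Theorem \ref{key}}

We use the partitions and the notation of Lemma~\ref{part}. Set
$$
p_n(z)=\sum_{j\ge1}j^{-3}\theta(z,2^j\ell_n),\qquad
e_S=\frac1{\sigma(S)}\int_S\int_{B(x,\ell(S))\setminus S}\frac{d\sigma(w)}{|x-w|}\,d\sigma(x).
$$

{\bf Step 1: from averages to truncations.} We claim that
\begin{equation}\label{avg}
\|U_{S_n}-T_{\ell_n}\sigma(z)\|_m\le C\big(p_n(z)+e_{S_n}\big).
\end{equation}
Write $S=S_n$ and $B=B(z,2A\ell_n)$, so that $S\subset\frac12B$. Since $K$ is odd, $U_S$ is the mean of $T(\sigma|_{\C\setminus S})(x)$ over $x\in S$. We have
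\begin{multline*}
T(\sigma|_{\C\setminus S})(x)-T_{\ell_n}\sigma(z)
=\big(T(\sigma|_{\C\setminus B})(x)-T(\sigma|_{\C\setminus B})(z)\big)\\
+T(\sigma|_{B\setminus S})(x)-T_{\ell_n}(\sigma|_B)(z).
\end{multline*}
Apply Lemma~\ref{kernel}. The first term has norm at most $Cp_n(z)$. The mean norm of the second is at most $Ce_S+C\sigma(B)/\ell_n$, and the norm of the third is at most $C\sigma(B)/\ell_n$. Since $\sigma(B)/\ell_n\le Cp_n(z)$, we get \eqref{avg}.

{\bf Step 2: the errors.} Put $t_i=0$ for $i<0$. Properties 1) and 2) show that
$$
\theta(z,2^j\ell_n)\le C\max_{0\le i\le j}t_{n-i},\qquad
\theta(z,2^{-j}\ell_n)\le C\max_{0\le i\le j}t_{n+i}.
$$
The first inequality gives $p_n\le C\sum_{i\ge0}(i+1)^{-2}t_{n-i}$. Hence
\begin{equation}\label{tails}
\sum_np_n^2\le C\sum_nt_n^2.
\end{equation}
Let $N_j$ be the set of $x\in S$ at distance at most $2^{-j}\ell(S)$ from $\supp\sigma\setminus S$. Splitting the inner integral in $e_S$ into dyadic annuli, we find that
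$$
e_S\le\frac2{\sigma(S)}\sum_{j\ge0}\int_{N_j}\theta(x,2^{-j}\ell(S))\,d\sigma(x).
$$
By \eqref{thin} and two applications of the Cauchy--Schwarz inequality,
$$
e_S^2\,\sigma(S)\le C\sum_{j\ge0}2^{-j/4}\int_S\theta(x,2^{-j}\ell(S))^2\,d\sigma(x).
$$
Therefore
\begin{equation}\label{bdry}
\int\sum_ne_{S_n}^2\,d\sigma\le C\sum_{j\ge0}2^{-j/4}(j+1)\int\sum_nt_n^2\,d\sigma
\le C\int\sum_nt_n^2\,d\sigma.
\end{equation}

{\bf Step 3: the main term.} For $S\in\cS_n$, apply Lemma~\ref{near} to $\Gamma_S$, $\eta=\sigma|_{B_S}$ and $t=Ct_S$, with $C$ large. By (D2), the resulting function $F_S$ satisfies
\begin{equation}\label{FS}
\int_SF_S^4\,d\sigma\le Ct_S^2\sigma(S).
\end{equation}
Let $z\in S$, and let $d$ be as in property 3). By Lemma~\ref{kernel},
$$
\|T_{\ell_{n+1}}\sigma(z)-T_d\sigma(z)\|_m\le C\Delta(z;\ell_{n+1},d)\le Ct_n.
$$
Suppose that $d<\ell_n$. Since $B(z,\ell_n)\subset B_S$, we have
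$$
T_d\sigma(z)-T_{\ell_n}\sigma(z)=T_d\eta(z)-T_{\ell_n}\eta(z).
$$
By 1) and 2), $\theta_\eta(z,r)\le t$ for all $r\ge d$. So by 3) the pairs $(z,Cd)$ and $(z,C\ell_n)$ satisfy \eqref{adm} for a suitable $C\ge1$. Replacing the radii $d,\ell_n$ by $Cd,C\ell_n$ changes the truncated integrals by at most a constant times $t_n$ in the norm $\|\cdot\|_m$. Thus, whether $d<\ell_n$ or $d=\ell_n$,
$$
[T_{\ell_{n+1}}\sigma(z)-T_{\ell_n}\sigma(z)]_{\tau_S}\le2F_S(z)+C\sqrt{t_n}.
$$
Combining this with \eqref{avg} for $n$ and $n+1$, we obtain
$$
[h_n(z)]_{\tau_{S_n}}^4\le C\big(F_{S_n}(z)^4+t_n^2+p_n^2+p_{n+1}^2+e_{S_n}^2+e_{S_{n+1}}^2\big).
$$
Now \eqref{keyest} follows from \eqref{tails}--\eqref{FS} and \eqref{pack}.\hfill$\square$

\section{Proof of Theorem \ref{main}}

We begin with the boundary values of $T\sigma$.

\begin{lemma}\label{boundary}
Let $\sigma=f\,dA$ with $f\in C_c^\infty$, $f\ge0$. Then $T\sigma$ extends continuously to $\C\times\overline\D$, and
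$$
\int|T\sigma(z,\zeta)|\,d\sigma(z)\le\pi\|\pi_\zeta\sigma\|_2^2,\qquad\zeta\in\T.
$$
\end{lemma}

\begin{proof}
In polar coordinates,
$$
T\sigma(z,\lambda)=\sum_{k\ge0}\lambda^k\int_0^{2\pi}e^{-i(2k+1)\varphi}
\bigg(\int_0^\infty f(z-re^{i\varphi})\,dr\bigg)d\varphi.
$$
The inner integral is smooth in $(z,\varphi)$. So the coefficients decay faster than any power of $k$, locally uniformly in $z$. This proves continuity.

Since $K(e^{i\varphi}z,e^{2i\varphi}\lambda)=e^{-i\varphi}K(z,\lambda)$, it is enough to consider $\zeta=1$. For $0<r<1$,
$$
K(x+iy,r)=\frac1{i(1+r)}\cdot\frac1{y-i\e x},\qquad\e=\frac{1-r}{1+r}.
$$
Let $r\to1$, and apply the Sokhotski--Plemelj formula in $y$ and bounded convergence in $x$. With $N=\pi_1\sigma$ and $H$ the Hilbert transform, we get
$$
T\sigma(x_0+iy_0,1)=\frac\pi{2i}HN(y_0)+\frac\pi2\int_\R\operatorname{sgn}(x)f(x_0-x+iy_0)\,dx.
$$
Hence
$$
\int|T\sigma(z,1)|\,d\sigma(z)\le\frac\pi2\int_\R(|HN|+N)N\le\pi\|N\|_2^2.\qedhere
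$$
\end{proof}

From now on $\rho=\delta/10$, and constants may depend on $\delta$ and $L$. For a measure $\sigma$ with smooth density, put
$$
V_\sigma(z)=\int_G(\pi_\zeta\sigma)(\pi_\zeta z)\,d\zeta.
$$
This function is smooth, it increases with $\sigma$, and $\int V_\sigma\,d\sigma=\EE_G(\sigma)$.

\begin{lemma}\label{curv}
If $\sigma\in\Sigma$ and $V_\sigma\le1$ on $\supp\sigma$, then $c^2(\sigma)\le C\|\sigma\|$.
\end{lemma}

\begin{proof}
Let $M^2$ be the supremum of $c^2(\phi\sigma)/\|\phi\sigma\|$ over smooth $\phi$ with $0\le\phi\le1$ and $\phi\sigma\ne0$. The Cauchy transforms of these measures are uniformly bounded, so $M<\infty$ by Theorem~\ref{known}a). We must show that $M\le C$, and may assume that $M\ge1$.

The hypotheses pass to $\phi\sigma$. Replacing $\sigma$ by a suitable $\phi\sigma$, we may assume that
$$
\tfrac12M^2\|\sigma\|\le c^2(\sigma)\le M^2\|\sigma\|,\qquad
c^2(\sigma|_Q)\le M^2\sigma(Q)\ \text{ for all squares }Q.
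$$
The last inequality is obtained by approximating the indicator of $Q$ by smooth functions.

Let $\mathbf E$ denote the mean with respect to $\sigma/\|\sigma\|$. By Theorem~\ref{known}a), and by Theorem~\ref{known}b) applied to $\sigma/M$,
$$
\mathbf E|T\sigma(\cdot,0)|^2\ge M^2/12,\qquad\mathbf E|T\sigma(\cdot,0)|^4\le CM^4.
$$
Let $h_n$ be as in Theorem~\ref{key}, and set
$$
Y(z,\lambda)=\Big(\sum_n|h_n(z,\lambda)|^2\Big)^{1/2},\qquad\lambda\in\overline\D.
$$
This is the martingale square function of the continuous function $T\sigma(\cdot,\lambda)$, which has mean zero. We use Burkholder's inequalities \cite{Bu}: the square function is bounded on $L^4$ and from $L^1$ to weak $L^1$, with absolute constants.

At $\lambda=0$ we have $\mathbf EY^2\ge M^2/12$ and $\mathbf EY^4\le CM^4$. H\"older's inequality $\mathbf EY^2\le(\mathbf EY^{1/2})^{4/7}(\mathbf EY^4)^{3/7}$ then gives
\begin{equation}\label{low}
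\mathbf EY(\cdot,0)^{1/2}\ge cM^{1/2}.
\end{equation}
On $G$, the weak type estimate and Lemma~\ref{boundary} give
\begin{equation}\label{up}
\int_G\mathbf EY(\cdot,\zeta)^{1/2}\,d\zeta
\le C\int_G\big(\mathbf E|T\sigma(\cdot,\zeta)|\big)^{1/2}d\zeta
\le C\bigg(\frac{\EE_G(\sigma)}{\|\sigma\|}\bigg)^{1/2}\le C.
\end{equation}
Apply Lemma~\ref{two} to each $h_n(z)$, with $\tau=\tau_{S_n(z)}$, and take the $\ell^4$ norm in $n$. By Minkowski's inequality,
$$
Y(z,0)^{1/2}\le\e\Big(\sum_n[h_n(z)]_{\tau_{S_n(z)}}^4\Big)^{1/4}
+C(\e)\int_GY(z,\zeta)^{1/2}\,d\zeta.
$$
Taking means and using \eqref{low}, \eqref{keyest} and \eqref{up}, we obtain
$$
cM^{1/2}\le C\e M^{1/2}+C(\e),
$$
where $c$ and $C$ do not depend on $\e$. Choose $\e=c/(2C)$. Since $M$ is finite, the required bound follows.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
The ratio $\|\mu\|^2/\EE_G(\mu)$ does not change when $\mu$ is multiplied by a constant. So we may assume that $\EE_G(\mu)=\|\mu\|$.

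Let $\mu_k$ be the convolution of $\mu$ with a smooth probability density supported in $B(0,1/k)$. Then $\EE_G(\mu_k)\le\|\mu\|$. Fix a smooth $\chi:\R\to[0,1]$ equal to $1$ on $[0,2]$ and to $0$ on $[3,\infty)$, and put
$$
\nu_k=\chi(V_{\mu_k})\,\mu_k.
$$
By Chebyshev's inequality, $\|\nu_k\|\ge\|\mu\|/2$. On $\supp\nu_k$ we have $V_{\nu_k}\le V_{\mu_k}\le3$. If $B$ is a disc of radius $r$, the Cauchy--Schwarz inequality gives
$$
\frac{\delta\,\nu_k(B)^2}{2r}\le\EE_G(\nu_k|_B)\le\int_BV_{\nu_k}\,d\nu_k\le3\nu_k(B).
$$
Thus $\sigma_k=\frac\delta6\nu_k$ satisfies the hypotheses of Lemma~\ref{curv}, and $c^2(\sigma_k)\le C\|\sigma_k\|$.

Let $\sigma$ be a weak limit of a subsequence of the $\sigma_k$. Then $\sigma\le\mu$, $\theta_\sigma\le1$ and $\|\sigma\|\ge\delta\|\mu\|/12$. The function $R(x,y,z)^{-2}$, set equal to $0$ when two points coincide, is lower semicontinuous. Hence $c^2(\sigma)\le C\|\sigma\|$. Multiplying $\sigma$ by a small constant, we get part I). Part II) follows from Theorem~\ref{known}a).
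\end{proof}

\section{Measurable sets of directions}

\begin{proof}[Proof of Corollary \ref{meas}]
Put $a=|G|/4$. Let $\mathcal I$ be the family of maximal dyadic arcs $I$ with $|G\cap I|<a|I|$, and let $G_0$ be the complement of the union of their interiors. The set $G_0$ is closed, its gaps are these interiors, and $|G_0|\ge|G|-a>0$. By the Lebesgue density theorem, $|G_0\setminus G|=0$. So it suffices to show that $\Lambda(G_0)<\infty$.

Let $\mathbf E_n$ denote averaging over the dyadic arcs of measure $2^{-n}$, and put $f_n=\chi_G-\mathbf E_n\chi_G$. Then $\|f_n\|_1\le C\omega_G(2^{-n})$.

Let $I\in\mathcal I$ and $|I|<2^{-n}$. The parent of $I$ has measure $2^{-k}$ with $k\ge n$. The density of $G$ in it lies between $a$ and $(1+a)/2$. Hence on $I$,
$$
|f_n-\mathbf E_kf_n|=|\chi_G-\mathbf E_k\chi_G|\ge a.
$$
By the weak type inequality for the dyadic maximal function,
$$
\sum_{I\in\mathcal I,\ |I|<2^{-n}}|I|\le\frac Ca\,\omega_G(2^{-n}).
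$$
Consequently,
$$
\Lambda(G_0)\le C\sum_{I\in\mathcal I}|I|\Big(1+\sum_{n\ge1:\ |I|<2^{-n}}\frac1n\Big)
\le C+\frac Ca\sum_{n\ge1}\frac{\omega_G(2^{-n})}n<\infty.\qedhere
$$
\end{proof}

We finish by indicating where the iterated logarithm comes from. For any given closed set $G$ of positive measure, Lemma~\ref{two} would hold with a measure $m$ whose mass near $\T$ decays slowly enough. But the weights $j^{-3}$ in Lemma~\ref{kernel} would then decay just as slowly, whereas \eqref{tails} needs a power rate. Whether \eqref{cap} holds for every measurable set $G$ of positive measure remains open.

\end{document}
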